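\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}\newcommand{\CE}{\mathcal E}\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}\newcommand{\CK}{\mathcal K}\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}\newcommand{\CN}{\mathcal N}\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}\newcommand{\CW}{\mathcal W}\newcommand{\CX}{\mathcal X}
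\newcommand{\A}{\mathscr A}\newcommand{\C}{\mathscr C}\newcommand{\K}{\mathscr K}
\newcommand{\N}{\mathscr N}\newcommand{\T}{\mathscr T}
\newcommand{\BE}{\mathbb E}\newcommand{\BZ}{\mathbb Z}
\newcommand{\wA}{\widetilde{\mathcal A}}\newcommand{\wE}{\widetilde{\mathbb E}}
\newcommand{\Dbdg}{\mathcal D^{\rm b}_{\rm dg}}\newcommand{\coh}{\mathrm{coh}}
\newcommand{\SH}{\mathcal{SH}^{c}_{(p)}}
\newcommand{\xto}{\xrightarrow}\newcommand{\id}{\mathrm{id}}\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\map}{map}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\fmod}{\mathsf{mod}}
\DeclareMathOperator{\Inf}{\mathsf{Inf}}\DeclareMathOperator{\Def}{\mathsf{Def}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}
\title{Extriangulated localizations with and without dg enhancements}
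\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mochizuki and Ogawa proved that the extriangulated subquotient of an algebraic extriangulated category is enhanced by a dg quotient. We extend this to every extriangulated localization whose extensions can be effaced before localizing. This condition is also necessary if the conclusion is to hold for all enhancements after adding a split factor. We then show that algebraic extriangulated categories are not closed under extriangulated quotients, which answers a question of Chen. Every topological extriangulated category in which $2$ is invertible is the quotient of a Quillen exact category by a thick subcategory. In particular, the homotopy category of finite $p$-local spectra is such a quotient for odd $p$, and we show that it is not for $p=2$. Over any field, we also construct a quotient of an exact category which embeds in no triangulated category.
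\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A Verdier quotient of an algebraic triangulated category is algebraic, since it is the homotopy category of a dg quotient \cite{Dri04}. Each ingredient of this statement has a counterpart for the extriangulated categories of Nakaoka-Palu \cite{NP19}. Nakaoka-Ogawa-Sakai \cite{NOS22} constructed the \emph{extriangulated localization} $Q\colon\CA\to\wA=\CA[\CS^{-1}]$ at a suitable class of morphisms. It is called the \emph{extriangulated quotient} $\CA/\CN$ when $\CS$ comes from a thick subcategory $\CN$. Chen \cite{Che23,Che24} introduced exact dg categories, whose homotopy categories are the \emph{algebraic} extriangulated categories. Two questions arise.
\begin{enumerate}[label=(Q\arabic*)]
\item Is every extriangulated localization of an algebraic category enhanced by a dg quotient? See \cite[Introduction]{MO25}.
\item Is every extriangulated quotient of an algebraic category at least algebraic? This goes back to \cite{Che23}; see \cite[\S 3.4]{MO25}.
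\end{enumerate}

Chen treated quotients by projective-injectives \cite{Che24}. Mochizuki-Ogawa \cite[Thms.~B, C]{MO25} answered both questions affirmatively for their extriangulated subquotients. These are the quotients of a weakly idempotent complete $\CA$ by a subcategory $\CN$ subject to the following two-sided form of Keller's condition \cite[Thm.~12.1]{Kel96}.
\begin{enumerate}
\item[$(\spadesuit)$] For each inflation $N\to B$ with $N\in\CN$, some composite $N\to B\to N'$ is an inflation of $\CN$. The dual holds for deflations.
\end{enumerate}
Harpaz-Marlowe \cite{HM26} recently studied the same condition for exact $\infty$-categories, under the name Keller inclusion. They describe the cofibre as a Dwyer-Kan localization and show that the stable envelopes form a Verdier sequence.

We answer both questions negatively and describe the range in which the dg quotient does work. The relevant condition on $Q$ mentions neither a subcategory nor an enhancement.
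\begin{enumerate}
\item[$(\clubsuit)$] For each $\xi\in\wE(QC,QA)$, there are a deflation $y\colon B\to C$ and an inflation $x\colon A\to B'$ \emph{in $\CA$} with $(Qy)^*\xi=0$ and $(Qx)_*\xi=0$.
\end{enumerate}
If $\CA$ has enough projectives and injectives, this says that $Q$ preserves them. Below, $\A^\coh\subseteq\Dbdg(\A)$ is the cohomological envelope of \cite{MO25}, and $\K$ is generated by the cones of the morphisms inverted by $Q$.

\begin{mainthm}[Theorem~\ref{thm:A}]\label{main:A}
Let $Q\colon\CA\to\wA$ be an extriangulated localization satisfying $(\clubsuit)$, and let $\A$ be any exact dg enhancement of $\CA$. Then the image of $\A^\coh$ in the dg quotient $\Dbdg(\A)/\K$ is a cohomological exact dg enhancement of $\wA$. Its bounded dg derived category is $\Dbdg(\A)/\K$.
\end{mainthm}

Condition $(\clubsuit)$ is strictly weaker than $(\spadesuit)$, and no completeness assumption is made. Thus Theorem~\ref{main:A} contains \cite[Thms.~B, C]{MO25}. It is optimal in the following sense, where $\CF$ is the split category of finitely generated free modules over the ground ring.

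\begin{mainthm}[Theorem~\ref{thm:B}]\label{main:B}
A localization $Q$ of an algebraic category $\CA$ satisfies $(\clubsuit)$ if and only if the dg quotient enhances $Q\times\id_\CF$ for every exact dg enhancement of $\CA\times\CF$.
\end{mainthm}

Hence the dg quotient can fail even for a Serre quotient of the module category of a finite dimensional algebra (Example~\ref{ex:fail}). One might hope that a better choice of enhancement always repairs this. It does not.

\begin{mainthm}[Theorem~\ref{thm:C} and Corollary~\ref{cor:SH}]\label{main:C}
Every topological extriangulated category in which $2$ is invertible is the extriangulated quotient of a Quillen exact category by a thick subcategory. The homotopy category of finite $p$-local spectra, which is not algebraic, is such a quotient if and only if $p$ is odd.
\end{mainthm}

Over a field, a quotient can fail to have an enhancement of any kind.

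\begin{mainthm}[Theorem~\ref{thm:D}]\label{main:D}
Over every field, there is an extriangulated quotient of a Quillen exact category which admits no fully faithful exact functor to a triangulated category.
\end{mainthm}

The proof of Theorem~\ref{main:A} follows the strategy of \cite[\S 3.4]{MO25}, with the class of cones of inverted morphisms in the role of $\CN$. Theorems~\ref{main:C} and~\ref{main:D} are variations on Auslander's formula \cite{Aus66}. For the former we use that the sphere spectrum agrees with $\BZ$ in a range of degrees away from $2$. Such comparisons in a range, applied to additive presheaves, are familiar from algebraicity theorems in homotopy theory; see \cite{PP21}. For the latter we use an inverse system of surjections with zero limit, as in \cite{HS54}. That example is uncountable, and we do not decide (Q2) for Hom-finite categories over a field.

Section~\ref{sec:prelim} collects the results we quote. Theorems~\ref{main:A} and~\ref{main:B} are proved in \S\ref{sec:enh}, and Theorems~\ref{main:C} and~\ref{main:D} in \S\ref{sec:nonalg}.

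\medskip\noindent{\bf Notation and convention.}
We work over a nonzero commutative ring $k$. Extriangulated categories are skeletally small, and subcategories are full and closed under isomorphisms. In a triangulated category, $\mathcal U*\mathcal V$ is the class of objects $X$ admitting a triangle $U\to X\to V\to U[1]$ with $U\in\mathcal U$ and $V\in\mathcal V$; we do not add direct summands. The bounded dg derived category of an exact dg category always means that of its connective cover.

\section{Localizations and exact dg categories}\label{sec:prelim}

We recall the extriangulated localization in \S\ref{subsec:loc}. In \S\ref{subsec:dg} we recall Chen's embedding and make (Q1) precise.

\subsection{The extriangulated localization}\label{subsec:loc}
Let $(\CA,\BE,\mathfrak s)$ be extriangulated. Let $\CS$ be a class of morphisms which contains the isomorphisms and is closed under composition and finite direct sums. Let $\overline\CA$ be the ideal quotient by the objects $N$ such that $0\to N$ and $N\to0$ lie in $\CS$. Let $\overline\CS$ be the closure of the image of $\CS$ under composition with isomorphisms of $\overline\CA$. Consider the following conditions.
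\begin{enumerate}[label=(MR\arabic*)]
\item $\overline\CS$ has the $2$-out-of-$3$ property.
\item $\overline\CS$ admits a calculus of left and right fractions.
\item If $a_*\delta=c^*\delta'$ with $\overline a,\overline c\in\overline\CS$, then some $b\in\overline\CS$ completes $(\overline a,\overline c)$ to a commutative diagram in $\overline\CA$ between the conflations realizing $\delta$ and $\delta'$.
\item The morphisms $v\,\overline x\,u$, with $x$ an inflation and $u,v\in\overline\CS$, are closed under composition. The same holds for deflations.
\end{enumerate}

\begin{theorem}\label{thm:NOS}
\cite[Thm.~3.5 and its construction, Lem.~3.32]{NOS22}
Under these conditions, $\wA=\CA[\CS^{-1}]=\overline\CA[\overline\CS^{-1}]$ is extriangulated, and $(Q,\mu)\colon\CA\to\wA$ is the universal exact functor inverting $\CS$. Each element of $\wE(QC,QA)$ has the form $((Qs)_*)^{-1}((Qt)^*)^{-1}\mu(\delta)$ with $\overline s,\overline t\in\overline\CS$. Each inflation of $\wA$ is isomorphic, as an arrow, to the image of an inflation.
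\end{theorem}

For a thick subcategory $\CN$, let $\Inf_\CN$ be the class of inflations with cone in $\CN$, and $\Def_\CN$ the class of deflations with cocone in $\CN$. Let $\CS_\CN$ consist of the finite composites of such morphisms. As in \cite[\S 3.1]{MO25}, the pair $(\CA,\CN)$ is \emph{admissible} if $\CS_\CN$ satisfies (MR1)--(MR4) and its image in $\overline\CA$ equals $\overline{\CS_\CN}$. We then write $\CA/\CN$ for the localization.

For any localization $Q$, let $\CW$ be the class of all morphisms inverted by $Q$, and put $\CN=\Ker Q$.

\begin{lemma}\label{lem:basic}
In the following, $s$ and $t$ denote suitable morphisms in $\CW$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Each morphism of $\wA$ can be written as $(Qs)^{-1}Qf$ and as $Qg\,(Qt)^{-1}$.
\item If $Qf=0$, then $sf$ and $ft$ factor through $\CN$.
\item If $\mu(\delta)=0$, then $s_*\delta=0$ and $t^*\delta=0$.
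\item If two components of a morphism of $\mathfrak s$-triangles lie in $\CW$, so does the third.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (1) and (2) follow from (MR2), and (4) is the five lemma in $\wA$ \cite[Cor.~3.6]{NP19}. For (3), let $x$ be the inflation realizing $\delta$. Then $Qx$ has a retraction $(Qs')^{-1}Qr$. Hence $rx\in\CW$, and $(rx)_*\delta=0$. The other half is dual.
\end{proof}

\subsection{The universal embedding}\label{subsec:dg}
A bimodule over an extriangulated category is \emph{effaceable} if each of its elements is killed by a deflation in the contravariant variable and by an inflation in the covariant variable.

\begin{theorem}\label{thm:Chen}
\cite[Thm.~3.1, Prop.~3.17]{Che24}
Let $\A$ be a connective exact dg category and $\CA=H^0\A$. There is a universal exact morphism $\A\to\T=\Dbdg(\A)$ to a pretriangulated dg category. Its quasi-essential image $\A^\coh$ is extension-closed and generates $\CT=H^0\T$ as a triangulated category, and $\A\to\tau_{\le0}\A^\coh$ is an exact quasi-equivalence. For $n\ge1$, the bimodule $\CT(-,-[n])$ over $\CA$ is effaceable and isomorphic to the higher extension $\BE^n$.
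\end{theorem}

An exact dg category of the form $\A^\coh$ is called \emph{cohomological}. An extriangulated category is algebraic if and only if it is exact equivalent to an extension-closed subcategory of an algebraic triangulated category \cite[Prop.-Def.~3.14]{Che24}.

\begin{lemma}\label{lem:recog}
Let $\T$ be a pretriangulated dg category, and let $\C\subseteq\T$ be an extension-closed subcategory which generates $H^0\T$. Suppose that each morphism $C\to A[n]$, with $A,C\in\C$ and $n\ge1$, is killed by a deflation of $H^0\C$. Then the canonical morphism $\Dbdg(\C)\to\T$ is a quasi-equivalence.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:Chen}, it is bijective on $\Hom(C,A[n])$ for $n\le0$. For $n\ge0$ and fixed $A$, it is a morphism of right $\delta$-functors which are effaceable in positive degrees. These are universal \cite[Prop.~2.4]{Che24}, so it is bijective for all $n$. Both sides are generated by $\C$.
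\end{proof}

\begin{setup}\label{setup}
Let $\A$, $\CA$, $\T$, $\CT$ be as in Theorem~\ref{thm:Chen}, and let $Q\colon\CA\to\wA$ be an extriangulated localization. Let $\CL\subseteq\CT$ consist of the objects $K$ which admit a triangle
\[
Z\xto{s}Y\xto{p}K\xto{\partial}Z[1]\qquad\text{with } s\in\CW.
\]
We call such a triangle a \emph{presentation} of $K$. Let $\CK$ be the triangulated subcategory generated by $\CL$, and $\K\subseteq\T$ its canonical enhancement. By Theorem~\ref{thm:NOS}, there is an induced exact functor
\[
G\colon\wA\longrightarrow\CT/\CK=H^0(\T/\K).
\]
We write $\A^\coh[\CS^{-1}]$ for the quasi-essential image of $\A^\coh$ in $\T/\K$.
\end{setup}

If $\CS=\CS_\CN$, then $\CK$ and $\CN$ have the same thick closure. In that case $\A^\coh[\CS^{-1}]$ is the dg quotient $\A^\coh/\N$ of \cite[\S 4.2]{MO25}.

\begin{definition}
We say that \emph{the dg quotient enhances $Q$} if $G$ is fully faithful and bijective on extension groups. The image of $G$ is then extension-closed, so $\A^\coh[\CS^{-1}]$ is an exact dg enhancement of $\wA$.
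\end{definition}

\section{A dg enhancement of the extriangulated localization}\label{sec:enh}

Setup~\ref{setup} is in force throughout this section, whose aim is the following theorem and its converse.

\begin{theorem}\label{thm:A}
If $Q$ satisfies $(\clubsuit)$, then the dg quotient enhances $Q$, and
\[
\Dbdg\bigl(\A^\coh[\CS^{-1}]\bigr)\xto{\ \sim\ }\T/\K .
\]
In particular, $\wA$ is algebraic, its enhancement $\A^\coh[\CS^{-1}]$ is cohomological, and $\wE^n(QC,QA)\cong(\CT/\CK)(C,A[n])$ for all $n\ge1$.
\end{theorem}

We discuss the hypothesis in \S\ref{subsec:club}, analyse $\CK$ in \S\ref{subsec:K}, and prove the theorem in \S\ref{subsec:proofA}. The converse is in \S\ref{subsec:converse}.

\subsection{The condition $(\clubsuit)$}\label{subsec:club}
We will use $(\clubsuit)$ through the following Ore property of extensions, and its dual.

\begin{lemma}\label{lem:ore}
Assume $(\clubsuit)$. For $s\colon Z\to Y$ in $\CW$ and $\delta\in\BE(Z,A)$, there are $u\colon A\to A'$ in $\CW$ and $\delta'\in\BE(Y,A')$ with $u_*\delta=s^*\delta'$.
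\end{lemma}
\begin{proof}
Let $\xi\in\wE(QY,QA)$ satisfy $(Qs)^*\xi=\mu(\delta)$. It is killed by a deflation onto $Y$, which realizes some extension $\epsilon$. Thus $\xi=\alpha_*\mu(\epsilon)$ for a morphism $\alpha=(Qu)^{-1}Qa$ of $\wA$. Then $\mu(u_*\delta-s^*a_*\epsilon)=0$, and we conclude by Lemma~\ref{lem:basic}(3).
\end{proof}

\begin{proposition}\label{prop:spade}
If $(\CA,\CN)$ is admissible and satisfies $(\spadesuit)$, then $Q\colon\CA\to\CA/\CN$ satisfies $(\clubsuit)$.
\end{proposition}
\begin{proof}
We first prove the conclusion of Lemma~\ref{lem:ore} for $s\in\CS_\CN$. It is stable under composition of such $s$, so we may assume $s\in\Inf_\CN\cup\Def_\CN$. Take a triangle $M\xto{w}Z\xto{s}Y\to M[1]$.

We claim that $\delta w\colon M\to A[1]$ factors through some $\epsilon\colon N''\to A[1]$ with $N''\in\CN$. This is clear if $s\in\Def_\CN$. Otherwise $M=N[-1]$ with $N\in\CN$, and $(\delta w)[1]\colon N\to A[2]$ is killed by a deflation. By $(\spadesuit)$ we may take this deflation in $\CN$, and its cocone $N''$ is as claimed. The inflation $u$ realizing $\epsilon$ lies in $\Inf_\CN$, and $u[1]\delta w=0$. Hence $u[1]\delta$ extends along $s$, as desired.

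By Theorem~\ref{thm:NOS}, each $\xi\in\wE(QC,QA)$ now satisfies $(Qu')_*\xi=\mu(\delta')$ for some $u'\in\CW$ and $\delta'\in\BE(C,A')$. The deflation realizing $\delta'$ kills $\xi$. The other half of $(\clubsuit)$ is dual.
\end{proof}

The pair $(\CA_\CN,\CN)$ defining a subquotient in \cite{MO25} is admissible and satisfies $(\spadesuit)$. Hence Theorem~\ref{thm:A} applies to it.

\begin{example}\label{ex:club}
(1) Suppose that $\CA$ has enough projectives and injectives. Then $(\clubsuit)$ holds if and only if $Q$ preserves projectives and injectives. Indeed, deflations onto a projective split, and conversely a deflation $P\to C$ with $QP$ projective kills all of $\wE(QC,-)$. The argument for injectives is dual.

(2) Let $U$ be a multiplicative subset of a commutative noetherian ring $R$. The Serre quotient $\fmod R\to\fmod U^{-1}R$ satisfies $(\clubsuit)$, because $\operatorname{Ext}^1$ commutes with localization. For $\fmod\BZ\to\fmod\mathbb Q$, condition $(\spadesuit)$ fails, as the deflation $\BZ\to\BZ/2$ shows.
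\end{example}

\subsection{The structure of $\CK$}\label{subsec:K}
Let $\CA_{\ge n}$ (resp.\ $\CA_{\le n}$) be the extension closure in $\CT$ of the $\CA[i]$ with $i\ge n$ (resp.\ $i\le n$). Deflations compose, so Theorem~\ref{thm:Chen} and induction give the following fact and its dual.
\begin{enumerate}
\item[(E)] Each morphism $C\to X$ with $C\in\CA$ and $X\in\CA_{\ge1}$ is killed by a deflation onto $C$. In particular, it factors through an object of $\CA[1]$.
\end{enumerate}
Note that $\CL\subseteq\CA_{\ge0}$ and $\CN\subseteq\CL\cap\CL[-1]$. Passing to opposite categories interchanges $\CL$ and $\CL[-1]$.

\begin{lemma}\label{lem:pres}
Let $K\in\CL$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $e\colon K\to X$ with $X\in\CA_{\ge1}$, there is a presentation with $ep=0$. Dually, for $g\colon X\to K$ with $X\in\CA_{\le0}$, there is one with $\partial g=0$.
\item $\CL$ is extension-closed.
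\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take any presentation. By (E), there is a conflation $A\to Y_1\xto{y}Y$ with $epy=0$. The octahedral axiom gives a triangle $Z_1\xto{s_1}Y_1\xto{py}K\to Z_1[1]$, a conflation $A\to Z_1\to Z$, and a morphism of $\mathfrak s$-triangles $(\id_A,s_1,s)$. By Lemma~\ref{lem:basic}(4), $s_1\in\CW$.

(2) Let $e\colon K\to K'[1]$ with $K,K'\in\CL$. By (1), choose a presentation of $K$ such that $e=g[1]\partial$ for some $g\colon Z\to K'$. Then choose a presentation $(s',p',\partial')$ of $K'$ such that $g=p'h$ for some $h\colon Z\to Y'$. Computing cones in the pretriangulated dg category $\T$, we see that the extension classified by $e$ is the cone of
\[
\mat{s}{0}{\pm h}{s'}\colon Z\oplus Z'\to Y\oplus Y'.
\]
This morphism lies in $\CW$.
\end{proof}

For the rest of \S\ref{subsec:K} and in \S\ref{subsec:proofA}, we assume $(\clubsuit)$.

\begin{lemma}\label{lem:special}
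Let $K\in\CL$. Each morphism $e\colon K\to X$ with $X\in\CA_{\ge2}$ factors through $\CL[1]$. Dually, each morphism $X\to K[1]$ with $X\in\CA_{\le0}$ factors through $\CL$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pres}(1), we can write $e=g[1]\partial$ with $g\colon Z\to X[-1]$. By (E), $g$ factors through some $\delta\colon Z\to A[1]$. So it suffices to treat $\delta[1]\partial\colon K\to A[2]$. Lemma~\ref{lem:ore} gives $u[1]\delta=\delta's$ with $u\colon A\to A'$ in $\CW$. Therefore
\[
u[2]\,\delta[1]\,\partial=\delta'[1]\,s[1]\,\partial=0.
\]
Hence $\delta[1]\partial$ factors through $\operatorname{cone}(u)[1]\in\CL[1]$.
\end{proof}

Put $\CL_{[a,b]}=\CL[a]*\CL[a+1]*\cdots*\CL[b]$.

\begin{lemma}\label{lem:sort}
Each $\CL_{[a,b]}$ is extension-closed. Consequently $\CK=\bigcup_{a\le b}\CL_{[a,b]}$.
\end{lemma}
\begin{proof}
We may take $a=0$ and use induction on $b$, starting from Lemma~\ref{lem:pres}(2). Thus $\CM=\CL_{[1,b]}$ is extension-closed, and it suffices to show $\CM*\CL\subseteq\CL*\CM$. Let $M\to E\to K\to M[1]$ be a triangle with $M\in\CM$ and $K\in\CL$. By Lemma~\ref{lem:special}, the last map factors as $K\to K'[1]\to M[1]$ with $K'\in\CL$. The cocone of the first factor lies in $\CL*\CL=\CL$. That of the second lies in $\CM*\CL[1]\subseteq\CM$. The octahedral axiom gives $E\in\CL*\CM$.
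\end{proof}

\begin{lemma}\label{lem:orth}
Let $A,C\in\CA$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $f\colon C\to K$ with $K\in\CL$, there is $t\in\CW$ such that $ft$ factors through $\CN$.
\item For $f\colon C\to K$ with $K\in\CL_{[1,b]}$, there is $t\in\CW$ with $ft=0$.
\item For $f\colon K\to A$ with $K\in\CL[-1]$, there is $s\in\CW$ such that $sf$ factors through $\CN$.
\item For $f\colon K\to A$ with $K\in\CL_{[a,-2]}$, there is $s\in\CW$ with $sf=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (3) and (4) are dual to (1) and (2). We may precompose $f$ with morphisms of $\CW$ at will.

(1) Take a presentation of $K$. The extension $\partial f\in\BE(C,Z)$ is killed by $s_*$, so $\mu(\partial f)=0$. By Lemma~\ref{lem:basic}(3), we may assume $\partial f=0$, that is, $f=pg$. Writing $(Qs)^{-1}Qg$ as a right fraction, we may assume $Q(g-sg')=0$ for some $g'$. By Lemma~\ref{lem:basic}(2), we may assume that $g-sg'$ factors through $\CN$. Then so does $f=p(g-sg')$.

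(2) The assertion is stable under extensions in $K$, so let $K\in\CL[n]$ with $n\ge1$. Applying the second part of Lemma~\ref{lem:special} $n$ times, we see that $f$ factors through $\CL$. By (1), we may assume that $f$ is a composite $C\xto{c}N\to K$ with $N\in\CN$. By (E), the second map factors through some $\epsilon\colon N\to A'[1]$ with $A'\in\CA$. Since $QN=0$, we have $\mu(c^*\epsilon)=0$. Now apply Lemma~\ref{lem:basic}(3).
\end{proof}

\subsection{Morphisms in the dg quotient}\label{subsec:proofA}

\begin{proposition}\label{prop:fractions}
Let $A,C\in\CA$ and $n\ge0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Each morphism $\alpha\colon C\to A[n]$ in $\CT/\CK$ has the form $s[n]^{-1}\,\eta\,t^{-1}$, where $s\colon A\to A'$ and $t\colon C'\to C$ lie in $\CW$ and $\eta\in\CT(C',A'[n])$.
\item If $f\in\CA(C,A)$ vanishes in $\CT/\CK$, then $Qf=0$.
\end{enumerate}
\end{proposition}
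\begin{proof}
(1) Write $\alpha=v^{-1}f$ with $f\colon C\to Y$ and a triangle
\[
A[n]\xto{v}Y\xto{w}K\xto{c}A[n+1],\qquad K\in\CK.
\]
We are free to replace $\alpha$ by $s[n]\alpha t$ with $s,t\in\CW$. This keeps $K$, and replaces $wf$ and $c$ by $wft$ and $s[n+1]c$. There are two further moves, which do not change $\alpha$.
\begin{enumerate}[(i)]
\item If $wf$ factors through $K'\to K$ with $K'\in\CK$, we may replace $K$ by $K'$. Indeed, $f$ lifts to the homotopy pullback of $w$ along $K'\to K$.
\item If $c$ factors through $K\to K''$ with $K''\in\CK$, we may replace $K$ by $K''$. Indeed, the factorization extends to a morphism of triangles which is the identity on $A[n]$.
\end{enumerate}
By Lemma~\ref{lem:sort}, $K\in\CL_{[a,0]}*\CL_{[1,b]}$ for some $a\le-1$ and $b\ge1$. By Lemma~\ref{lem:orth}(2) and (i), we may assume $K\in\CL_{[a,0]}$.

If $n\ge1$, Lemma~\ref{lem:orth}(4) applies to $c[-n-1]$, so we may assume $c=0$. By (ii) we may then take $K=0$, and we are done.

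Let $n=0$. Since $K\in\CL_{[a,-1]}*\CL$, Lemma~\ref{lem:orth}(4) and (ii) reduce us to $K\in\CL$. Then Lemma~\ref{lem:orth}(1) and (i) reduce us to $K\in\CN$. Now $Y\in\CA$ and $v\in\CW$, so $v^{-1}f$ has the required form.

(2) The morphism $f$ factors through some $K\in\CL_{[a,b]}$ with $a\le-2$ and $b\ge1$. We may replace $f$ by $sft$ with $s,t\in\CW$. By Lemma~\ref{lem:orth}(2), we may assume $K\in\CL_{[a,-1]}*\CL$. By Lemma~\ref{lem:orth}(1) and a homotopy pullback, we may assume
\[
K\in\CL_{[a,-1]}*\CN\subseteq\CL_{[a,-1]}*\CL[-1]\subseteq\CL_{[a,-1]}.
\]
Lemma~\ref{lem:orth}(4) reduces us to $K\in\CL[-1]$, and Lemma~\ref{lem:orth}(3) to $K\in\CN$. Hence $Qf=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:fractions}, $G$ is fully faithful and surjective on extension groups. It is injective on them, because an extension vanishes exactly when its deflation has a section. Thus the dg quotient enhances $Q$.

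Let $\alpha=s[n]^{-1}\eta t^{-1}$ with $n\ge1$. Choose a deflation $y$ of $\CA$ with $\eta y=0$. Then $Q(ty)$ is a deflation of $\wA$ which kills $\alpha$. So Lemma~\ref{lem:recog} applies to $\A^\coh[\CS^{-1}]\subseteq\T/\K$. The remaining assertions follow from Theorem~\ref{thm:Chen}.
\end{proof}

\subsection{The necessity of $(\clubsuit)$}\label{subsec:converse}
Let $\CF$ be the category of finitely generated free $k$-modules with the split structure. Then $Q'=Q\times\id\colon\CA\times\CF\to\wA\times\CF$ is again an extriangulated localization.

\begin{theorem}\label{thm:B}
The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $Q$ satisfies $(\clubsuit)$.
\item For every exact dg enhancement of $\CA\times\CF$, the dg quotient enhances $Q'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition $(\clubsuit)$ passes from $Q$ to $Q'$, so (1) implies (2) by Theorem~\ref{thm:A}. Suppose that (1) fails. By duality, we may assume that some $\xi\in\wE(QC,QA)$ is killed by no deflation of $\CA$ onto $C$. We construct an enhancement violating (2).

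\emph{Step 1: a dg module.} Put $F_0=\T(C,-)$. Let $F_{m+1}$ be the cone of $\bigoplus\T(A',-)[-1]\to F_m$, where the sum runs over all $A'\in\CA$ and all $1$-cocycles of $F_m(A')$. Put $F=\bigcup_mF_m$. Each cell is attached along finitely many earlier cells. So $F$ is the directed union of its dg submodules $F^\lambda$ which consist of $F_0$ and finitely many cells.

For $B\in\CA$, attaching a cell to $\T(B,-)$ along a class in $\BE(B,A')$ yields a module quasi-isomorphic to $\T(B',-)$, where $B'\to B$ is the deflation realizing that class. By induction, $F_0\to F^\lambda$ is represented by a deflation $b_\lambda\colon B_\lambda\to C$. Hence
\begin{equation}\label{eq:colim}
H^nF(Y)=\varinjlim_\lambda\CT(B_\lambda,Y[n])\qquad(Y\in\CT).
\end{equation}
By construction, $H^1F$ vanishes on $\CA$. By (E) and \eqref{eq:colim}, so does $H^nF$ for all $n\ge1$.

\emph{Step 2: the enhancement.} Adjoin to $\T$ an object $X$ with endomorphism complex $k$, with $\Hom(X,Y)=F(Y)[1]$ and with $\Hom(Y,X)=0$ for $Y\in\T$. Let $\T'$ be the pretriangulated hull, and put $\CT'=H^0\T'$. For $A'\in\CA$ and $n\ge0$, we have $\CT'(X,A'[n])=H^{n+1}F(A')=0$. So the objects $A'\oplus X^m$ form an extension-closed subcategory which is exact equivalent to $\CA\times\CF$. This gives an enhancement of $\CA\times\CF$. By Lemma~\ref{lem:recog}, its bounded dg derived category is $\T'$. The subcategory of $\CT'$ attached to $Q'$ is still $\CK$.

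\emph{Step 3: the contradiction.} Suppose that $G'\colon\wA\times\CF\to\CT'/\CK$ is fully faithful and injective on extension groups. Write $G'(\xi)=v^{-1}f$ with $f\colon C\to Y$ and $v\colon A[1]\to Y$, where the cone of $v$ lies in $\CK$. Let $y\colon X[1]\to C$ be the class of $\id_C$ in $H^0F(C)$.

There is no nonzero morphism $X\to A$ in $\wA\times\CF$, so $G'(\xi)y=0$. Thus $wfy=0$ in $\CT'$ for some $w\colon Y\to Y'$ with cone in $\CK$. Note that $Y,Y'\in\CT$. Under \eqref{eq:colim}, $wfy\in H^0F(Y')$ is the class of $wf$. So $wfb_\lambda=0$ for some $\lambda$. It follows that $G'(\xi)b_\lambda=0$, and hence $(Qb_\lambda)^*\xi=0$. This contradicts the choice of $\xi$.
\end{proof}

\begin{example}\label{ex:fail}
Let $k$ be a field and $\Gamma$ the Auslander algebra of the path algebra $\Lambda$ of type $A_2$. The Serre quotient $\fmod\Gamma\to\fmod\Lambda$ sends the projective modules onto all $\Lambda$-modules. So $(\clubsuit)$ fails by Example~\ref{ex:club}(1). Hence $\fmod(\Gamma\times k)$ has an enhancement for which the dg quotient does not enhance the Serre quotient $\fmod(\Gamma\times k)\to\fmod(\Lambda\times k)$.

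For the enhancement concentrated in degree $0$, the dg quotient does enhance Serre quotients \cite[\S 4.2]{MO25}. Thus $(\clubsuit)$ is not necessary for an individual enhancement, and without $(\clubsuit)$ the outcome can depend on the enhancement.
\end{example}

\section{Extriangulated quotients which are not algebraic}\label{sec:nonalg}

We give a criterion for admissibility in \S\ref{subsec:criterion}. It is applied to topological categories in \S\ref{subsec:top}, and the prime $2$ is discussed in \S\ref{subsec:two}. The example over a field is in \S\ref{subsec:field}.

\subsection{A criterion for admissibility}\label{subsec:criterion}

\begin{lemma}\label{lem:criterion}
Let $T\colon\CA\to\CC$ be an exact functor of extriangulated categories. Put $\CN=\Ker T$, and let $\CS$ be the class of morphisms inverted by $T$. Assume the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The image of $\CS$ in $\CA/[\CN]$ admits a calculus of left and right fractions.
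\item If $Tf$ is an inflation (resp.\ a deflation), then $f=vxu$ with $u,v\in\CS_\CN$ and $x$ an inflation (resp.\ a deflation).
\end{enumerate}
Then the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\CS=\CS_\CN$, and $(\CA,\CN)$ is admissible.
\item If the induced functor $\CA/\CN\to\CC$ is an equivalence, then it is an exact equivalence.
\item If $\CA$ is algebraic, then $\CA/\CN$ is exact equivalent to the extriangulated quotient of a Quillen exact category by a thick subcategory.
\end{enumerate}
\end{lemma}
Condition (a) holds as soon as $\CS$ admits both calculi in $\CA$ itself \cite[Claim~3.6]{NOS22}.
\begin{proof}
(1) The subcategory $\CN$ is thick, and $\CS_\CN\subseteq\CS$. If $f\in\CS$, write $f=vxu$ as in (b) with $x$ an inflation. Then $Tx$ is invertible, so $x\in\Inf_\CN$. Thus $\CS=\CS_\CN$. Since $T$ factors through $\CA/[\CN]$, the image of $\CS$ equals $\overline\CS$ and satisfies (MR1). Condition (MR2) is (a), and (MR3) follows from the five lemma in $\CC$. By (b), the two classes in (MR4) consist of the $\overline f$ such that $Tf$ is an inflation, respectively a deflation. So they are closed under composition.

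(2) An exact functor which is an equivalence detects split deflations, so it is injective on extension groups. By (a) and (b), each inflation of $\CC$ is isomorphic as an arrow to $Tx$ for an inflation $x$. By (ET3) and the five lemma, each extension in $\CC$ is therefore isomorphic to the image of one in $\CA$. This gives surjectivity. Now use \cite[Prop.~2.13]{NOS22}.

(3) We may replace $T$ by $\CA\to\CA/\CN$, which also satisfies (a) and (b). Realize $\CA$ as an extension-closed subcategory of the stable category of a small Frobenius category. Its preimage $\CE$ is an exact category. The projection $\pi\colon\CE\to\CA$ is the ideal quotient by a class of projective-injectives. Put $\CN'=\Ker T\pi$. Then $\CE/[\CN']=\CA/[\CN]$, with the same class $\overline\CS$. Hence $T\pi$ satisfies (a) and induces an equivalence on the localization. By (1) and (2), it remains to check (b) for $T\pi$.

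If $f-g_2g_1=ba$ factors through a projective-injective, then $f=[g_2\ \ b]\left[\begin{smallmatrix}g_1\\a\end{smallmatrix}\right]$. So each factorization of $\pi f$ lifts, up to isomorphism, to one of $f$. Next, let $g\colon Y\to Y'$ be such that $\pi g$ is an inflation. Choose an inflation from $Y$ to a projective-injective $I$. Then $g$ factors as $Y\to Y'\oplus I\to Y'$. The first map is an inflation of $\CE$ with the same cone as $\pi g$, and the second lies in $\Def_{\CN'}$. Together with the dual statement, this proves (b).
\end{proof}

\subsection{Topological categories as quotients}\label{subsec:top}
Let $k=\BZ$. An extriangulated category is \emph{topological} if it is exact equivalent to an extension-closed subcategory of the homotopy category of a small stable $\infty$-category.

\begin{theorem}\label{thm:C}
Let $\CC$ be a topological extriangulated category such that $2\cdot\id_C$ is invertible for all $C\in\CC$. Then $\CC$ is exact equivalent to the extriangulated quotient of a Quillen exact category by a thick subcategory.
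\end{theorem}

Let $\CC$ be extension-closed in the homotopy category $\CD$ of a small stable $\infty$-category $\mathbf D$. After shrinking $\mathbf D$, we may assume that $2$ is invertible on all its objects. Write $\map$ for mapping spectra. For $X\in\mathbf D$, put
\[
hX=\tau_{\ge0}\map(-,X)\in\Fun(\mathbf D^\op,\mathrm{Sp}).
\]
The additive Yoneda lemma gives $\map(hX,M)\simeq M(X)$ for each $M$ preserving finite products; see \cite[\S C.1.5]{Lur18}. Let $\mathbf T$ be the stable subcategory generated by the $hX$. In this subsection, $\CT$ denotes its homotopy category.

The functor $Y\mapsto\map(E,\map(-,Y))$ is corepresentable for $E=hX$, hence for all $E\in\mathbf T$. This defines an exact functor $T\colon\mathbf T\to\mathbf D$ with $ThX\simeq X$. On $\map(hX,hY)$ it induces the canonical map $\tau_{\ge0}\map(X,Y)\to\map(X,Y)$.

Let $\CH\subseteq\CT$ consist of the objects $hX$, and put
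\[
\CT_{\ge a}=\bigcup_b\CH[a]*\cdots*\CH[b],\qquad
\CT_{\le b}=\bigcup_a\CH[a]*\cdots*\CH[b],\qquad
\CT_{[a,b]}=\CT_{\ge a}\cap\CT_{\le b}.
\]
Since $\CT(\CH,\CH[i])=0$ for $i>0$, factors can be sorted, and these classes are extension-closed. This is the weight filtration of \cite{Bon10}. We need three properties.
\begin{enumerate}[label=(W\arabic*)]
\item For each $a$, the functor $T\colon\CH[a]\to\CD$ is essentially surjective.
\item For $E\in\CT_{\ge a}$ and $E'\in\CT_{\le a}$, the map $\CT(E,E')\to\CD(TE,TE')$ is bijective.
\item For $E,E'\in\CT_{[0,2]}$, the spectrum $\map(E,E')$ is $(-2)$-connective.
\end{enumerate}
Property (W1) is clear. For (W2), the cofibre of $\map(E,E')\to\map(TE,TE')$ has homotopy only in negative degrees. This is clear if $E\in\CH[i]$ and $E'\in\CH[j]$ with $i\ge j$, and it is preserved by extensions. Property (W3) follows in the same way.

Consider the extension-closed subcategory
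\[
\CA=\{E\in\CT_{[0,2]}\mid TE\in\CC\}\subseteq\CT
\]
and the exact functor $T\colon\CA\to\CC$.

\begin{lemma}\label{lem:alg}
$\CA$ is algebraic.
\end{lemma}
\begin{proof}
Let $\mathbf D(\BZ)$ be the derived $\infty$-category of $\BZ$. Objectwise base change from the sphere spectrum $\mathbb S$ gives an exact functor $\Phi=\BZ\otimes-\colon\mathbf T\to\Fun(\mathbf D^\op,\mathbf D(\BZ))$. For $E,E'\in\mathbf T$, we have
\[
\map(\Phi E,\Phi E')\simeq\map(E,\BZ\otimes E')\simeq\BZ\otimes\map(E,E'),
\]
where it suffices to check the second equivalence for $E=hX$. So the cofibre of the map $\map(E,E')\to\map(\Phi E,\Phi E')$ is $(\BZ/\mathbb S)\otimes\map(E,E')$.

The integer $2$ is invertible on $\map(E,E')$. The spectrum $(\BZ/\mathbb S)[\frac12]$ is $4$-connective, because $\pi_1\mathbb S=\pi_2\mathbb S=\BZ/2$. By (W3), the cofibre is $2$-connective for $E,E'\in\CA$. Hence $\Phi$ is bijective on $\CT(E,E')$ and on $\CT(E,E'[1])$. It therefore identifies $\CA$ with an extension-closed subcategory of the homotopy category of $\Fun(\mathbf D^\op,\mathbf D(\BZ))$.

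The latter triangulated category is algebraic. Indeed, $\mathbf D$ is a localization of a small ordinary category $I$ \cite[7.3.15]{Cis19}. So $\Fun(\mathbf D^\op,\mathbf D(\BZ))$ is a full stable subcategory of $\Fun(I^\op,\mathbf D(\BZ))$, which is the derived $\infty$-category of presheaves of abelian groups on $I$ \cite[1.3.4.25]{Lur17}.
\end{proof}

\begin{lemma}\label{lem:factor}
Put $\CN=\Ker(T|_\CA)$. If $f\colon E\to E'$ is a morphism in $\CA$ and $Tf$ is an inflation of $\CC$, then $f=xu$ with $u\in\Def_\CN$ and $x$ an inflation. Dually, if $Tf$ is a deflation, then $f=vy$ with $y$ a deflation and $v\in\Inf_\CN$.
\end{lemma}
\begin{proof}
The cone $Z$ of $f$ lies in $\CT_{[0,3]}$, and $TZ\in\CC$. Choose a triangle
\[
Z_1\to Z\to Z_2\xto{d}Z_1[1]
\]
with $Z_1\in\CT_{[0,1]}$ and $Z_2\in\CT_{\ge2}$. Then $Z_2\in\CT_{[2,3]}$. By (W1) and (W2), there is $g\colon Z_2\to H$ with $H\in\CH[2]$ and $Tg$ invertible. By (W2) again, $d=d'g$ for some $d'\colon H\to Z_1[1]$.

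Let $Z'\in\CT_{[0,2]}$ be the cocone of $d'$. The octahedral axiom gives a morphism $Z\to Z'$ with the same cocone as $g$. This cocone lies in $\CT_{[1,3]}$ and is killed by $T$, so it has the form $N[1]$ with $N\in\CN$. In particular, $Z'\in\CA$.

Apply the octahedral axiom to $E'\to Z\to Z'$. We get $f=xu$ and triangles
\[
N\to E\xto{u}E_1\to N[1],\qquad E_1\xto{x}E'\to Z'\to E_1[1].
\]
The first shows that $E_1\in\CT_{\ge0}$ and $TE_1\cong TE$. The second shows that $E_1\in\CT_{\le2}$. So $E_1\in\CA$, and the first assertion follows.

The weight filtration, (W1) and (W2) are self-dual if we use $\CH[2]$ in place of $\CH$ in $\CT^\op$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By (W2), $T\colon\CA\to\CC$ has the fully faithful right adjoint $Y\mapsto hY$ and the fully faithful left adjoint $Y\mapsto h(Y[-2])[2]$. Hence the class $\CS$ of morphisms inverted by $T$ admits a calculus of left and right fractions, and $\CA[\CS^{-1}]\to\CC$ is an equivalence \cite[Ch.~I, \S\S1--2]{GZ67}. By Lemmas~\ref{lem:alg} and~\ref{lem:factor}, all three parts of Lemma~\ref{lem:criterion} apply.
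\end{proof}

\subsection{The prime two}\label{subsec:two}
The hypothesis on $2$ cannot be dropped. In an algebraic triangulated category, an integer $m$ annihilates the cone of $m\cdot\id_X$; see \cite{Sch10}. This property survives every extriangulated localization.

\begin{proposition}\label{prop:two}
Let $Q\colon\CA\to\wA$ be an extriangulated localization of an algebraic category, and let $m\in\BZ$. If $X\xto{m}X\to C$ is a conflation in $\wA$, then $m\cdot\id_C=0$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:NOS}, there is an inflation $x\colon X'\to X''$ in $\CA$ with $Qx=m\gamma$, where $\gamma$ is invertible and $QX'\cong X$. Embed $\CA$ as an extension-closed subcategory of an algebraic triangulated category. The homotopy pushout of $x$ along $m\cdot\id_{X'}$ gives a conflation
\[
X'\xto{\left[\begin{smallmatrix}x\\m\end{smallmatrix}\right]}X''\oplus X'\xto{[j\ \ l]}E
\]
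in $\CA$. The cone of $j$ is that of $m\cdot\id_{X'}$, so it is annihilated by $m$. Hence $m\cdot\id_E$ factors through $j$.

In $\wA$, the automorphism $\mat{1}{-\gamma}{0}{1}$ of $QX''\oplus QX'$ restricts to the identity on $QX''$, and it carries the above inflation to $\left[\begin{smallmatrix}0\\m\end{smallmatrix}\right]$. Thus $QE\cong QX''\oplus C$, with $Qj$ the inclusion of the first summand. Since $m\cdot\id_{QE}$ factors through $Qj$, we get $m\cdot\id_C=0$.
\end{proof}

Let $\SH$ be the homotopy category of finite $p$-local spectra.

\begin{corollary}\label{cor:SH}
For odd $p$, the category $\SH$ is an extriangulated quotient of a Quillen exact category, but it is not algebraic. For $p=2$, it is not an extriangulated localization of any algebraic extriangulated category.
\end{corollary}
\begin{proof}
Schwede proved that $\SH$ is not an algebraic triangulated category for any prime $p$ \cite{Sch13}. Suppose it were extension-closed in an algebraic triangulated category. The conflations $X\to0\to X[1]$ would make it a triangulated subcategory, which is impossible. So it is not algebraic as an extriangulated category either.

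For odd $p$, apply Theorem~\ref{thm:C}. For $p=2$, apply Proposition~\ref{prop:two} to the Moore spectrum $\mathbb S/2$, which satisfies $2\cdot\id_{\mathbb S/2}\ne0$; see \cite{Sch10}.
\end{proof}

\subsection{A quotient without an ambient triangulated category}\label{subsec:field}
Now let $k$ be a field.

\begin{theorem}\label{thm:D}
There are a $k$-linear Quillen exact category $\CE$ and a thick subcategory $\CN$ such that $(\CE,\CN)$ is admissible and $\CE/\CN$ has no fully faithful exact functor to any triangulated category.
\end{theorem}

We first construct a right exact functor which cannot be continued to the left by connecting morphisms.

\begin{lemma}\label{lem:functor}
There are a skeletally small $k$-linear abelian category $\CB$, a right exact $k$-linear functor $F$ from $\CB$ to vector spaces, and an inverse system of short exact sequences
\[
\delta_\alpha\colon\quad 0\to A_\alpha\to B_\alpha\to C\to0\qquad(2\le\alpha<\omega_1),
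\]
constant on $C$, such that $FB_2=0$, $FA_2\ne0$ and $\varprojlim FA_\alpha=0$.
\end{lemma}
\begin{proof}
For $\alpha<\omega_1$, let $V_\alpha$ be the vector space whose basis is the set of injections $\alpha\to\omega$ with coinfinite image. The restriction maps $V_\beta\to V_\alpha$ for $\alpha\le\beta$ are surjective.

We claim that $\varprojlim V_\alpha=0$. In a nonzero compatible family, the size of the support is a nondecreasing function $\omega_1\to\omega$. It is therefore eventually constant and positive. From then on, restriction is bijective on supports. This produces an injection $\omega_1\to\omega$, which is absurd.

Let $\CB$ be the category of finitely presented functors from the ordered set $\omega_1$ to vector spaces which vanish at all large ordinals. Any finite diagram of finitely presented functors is obtained by the exact left Kan extension from a finite subchain. Hence $\CB$ is abelian, and its objects are the finite direct sums of interval modules
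\[
I_{[a,b)}=P_a/P_b\qquad(a<b<\omega_1),
\]
where $P_a$ is the projective supported on the ordinals $\ge a$. Regard $V$ as a contravariant functor on $\omega_1$. Then $V\otimes P_a=V_a$, so
\[
V\otimes I_{[a,b)}=0,\qquad\Tor_1(V,I_{[a,b)})=\Ker(V_b\to V_a).
\]
Thus $V\otimes-$ vanishes on $\CB$, and $\Tor_1(V,-)$ is right exact on $\CB$.

For $M\in\CB$, let $\overline M$ be the quotient of $M$ by the subfunctor generated by $M(0)$. The functor $M\mapsto\overline M$ is right exact, hence so is $FM=\Tor_1(V,\overline M)$. Take $A_\alpha=I_{[1,\alpha)}$, $B_\alpha=I_{[0,\alpha)}$ and $C=I_{[0,1)}$, with the canonical surjections as transition maps. Then $FB_\alpha=0$, and $FA_\alpha=\Ker(V_\alpha\to V_1)$ is a subsystem of $(V_\alpha)$ with $FA_2\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Lemma~\ref{lem:criterion}(3), it suffices to obtain the quotient from Lemma~\ref{lem:criterion} applied to an algebraic category.

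\emph{Step 1: the algebraic category.} The category $\CM=\fmod\CB$ of finitely presented contravariant functors is abelian of global dimension at most $2$. Auslander's formula \cite{Aus66} says that the exact functor $q\colon\CM\to\CB$ with $q\,\CB(-,B)=B$ is a Serre quotient.

Let $\CX$ be the additive category obtained from $\CB$ by adjoining an object $X$ with
\[
\Hom(X,X)=k,\qquad\Hom(X,B)=FB,\qquad\Hom(B,X)=0\qquad(B\in\CB).
\]
Projective resolutions embed $\CM$ in $K^{\rm b}(\CB)\subseteq K^{\rm b}(\CX)$. For $M\in\CM$, we have $\Hom(X,M)=FqM$ because $F$ is right exact. Moreover,
\[
\Hom(X,M[1])=\Hom(X,X[1])=\Hom(M,X)=\Hom(M,X[1])=0.
\]
So the objects $X^n\oplus M$ form an extension-closed subcategory $\CA\subseteq K^{\rm b}(\CX)$, which is algebraic. Its morphisms are matrices $f=\mat{g}{0}{e}{h}$, with $g$ a matrix over $k$ and $h$ a morphism of $\CM$. Its conflations are, up to isomorphism, direct sums of short exact sequences in $\CM$ and split sequences of copies of $X$.

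\emph{Step 2: admissibility.} Consider the exact functor
\[
T\colon\CA\to\fmod k\times\CB,\qquad X^n\oplus M\mapsto(k^n,qM).
\]
We verify the hypotheses of Lemma~\ref{lem:criterion}. If $Tf$ is monic, then $g$ has a retraction, so an automorphism of the target clears the entry $e$. If $Tf$ is epic, then $Fqh$ is surjective, so an automorphism of the source clears $e$. In both cases, the image factorization of $h$ gives (b).

Up to isomorphism, the morphisms inverted by $T$ are the $\id\oplus s$ with $qs$ invertible. These $s$ admit both calculi of fractions in $\CM$, and $\Hom(X,s)=Fqs$ is bijective. Consequently, an Ore square for $h$ and $s$ extends to one for $f$ and $\id\oplus s$, by transporting $e$ along these bijections. Also, $f$ is killed on a given side by a morphism inverted by $T$ if and only if $g=0$, $e=0$ and $qh=0$. This proves (a).

Thus $(\CA,\Ker T)$ is admissible. Let $\wA$ be the quotient. The inclusion $\CM\subseteq\CA$ induces an exact functor $\iota\colon\CB\to\wA$. The calculus of fractions gives $\wA(X,\iota B)\cong FB$, naturally in $B\in\CB$.

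\emph{Step 3: no embedding.} Suppose that there is a fully faithful exact functor from $\wA$ to a triangulated category. We suppress both it and $\iota$ from the notation. The extensions $\delta_\alpha$ give triangles
\[
C[-1]\xto{d_\alpha}A_\alpha\to B_\alpha\to C,
\]
and the $d_\alpha$ are compatible with the transition maps. Take $0\ne v\in\Hom(X,A_2)=FA_2$. Since $\Hom(X,B_2)=0$, we have $v=d_2y$ for some $y\colon X\to C[-1]$. The morphisms $d_\alpha y\in\Hom(X,A_\alpha)=FA_\alpha$ then form a nonzero element of $\varprojlim FA_\alpha$. This contradicts Lemma~\ref{lem:functor}.
\end{proof}

\end{document}
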